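# A short proof of the Gordon–Luecke bound for toroidal and boundary-reducing Dehn fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Luecke proved that a toroidal filling and a boundary-reducing filling of a simple 3-manifold are at distance at most two. We give a short, self-contained proof, using only classical cut-and-paste topology and Euler's formula.

## 1. Introduction

A compact, connected, orientable 3-manifold $M$ is *simple* if none of its spheres, disks, annuli or tori is essential. Fix a torus component $\partial_0M$ of $\partial M$. For a slope $\gamma$ on $\partial_0M$, write $M(\gamma)=M\cup V_\gamma$ for the Dehn filling and $K_\gamma$ for the core of the solid torus $V_\gamma$. The geometric intersection number of two slopes is denoted by $\Delta(\gamma,\delta)$. We reprove the main theorem of [GLu4].

**Theorem 1.1 (Gordon–Luecke).** *If $M$ is simple, $M(\gamma)$ contains an essential torus, and $M(\delta)$ has compressible boundary, then $\Delta(\gamma,\delta)\le 2$.*

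Let $t$ be the least number of points in which an essential torus meets $K_\gamma$. The original proof starts from Wu's bound $\Delta\le3$ [W1] and from two theorems of sutured manifold theory [S], [W2]. It adapts from [GLu3] the great web theorem, the analysis of extended Scharlemann cycles, and two sections that exclude Klein bottles. Twelve further lemmas settle the case $t=2$.

We assume none of these results, and we treat all $\Delta\ge3$ and all possibilities for $\partial M$ at once. Three changes make the proof shorter.

1. The induction over nested webs in the great web theorem is avoided. A crude subgraph reduces the problem to $t=2$ or $4$, and in those cases an observation about edge cuts supplies a better one (Theorem 2.5).
2. Klein bottles are never excluded. If $t\ge4$, we use one to choose a better torus, which the boundary of $M(\gamma)$ then rules out.
3. For $t=2$, a reflection argument shows that the faces on one side of the torus are long, whether or not there is a Klein bottle.

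Much of the rest is borrowed, although we prove it here. Lemmas 2.2 and 2.4 condense Gordon and Luecke's theory of types and their derivatives [GLu1], [GLu2], [GLu4, §2]; see also [GW, §3]. Lemma 2.3 is the $x$-face argument of Hayashi and Motegi [HM, Proposition 5.1]. We combine it with extremal blocks as Lee, Oh and Teragaito do for reducible fillings [LOT1], [LOT2]; compare [W1]. Lemma 2.6 is due to Gordon and Litherland [GLi]. The Möbius band constructions follow [BZ] and [GLu3]. Lemmas 5.1 and 5.2 adapt [GLu4, Lemmas 3.1, 5.4–5.6 and 5.9].

Section 2 constructs the subgraphs, and Section 3 studies their bigons. Sections 4 and 5 treat $t\ge4$ and $t=2$. We do not discuss the supplementary result [GLu4, Theorem 6.1] on knots in solid tori.

## 2. The graph of intersection

Suppose from now on that $\Delta=\Delta(\gamma,\delta)\ge3$. Put $N=M(\gamma)$, and note that $\partial N\neq\emptyset$.

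Let $\hat T\subset N$ be an essential sphere if there is one, and an essential torus otherwise. Choose it to minimize $t=|\hat T\cap K_\gamma|$. Let $\hat Q$ be a compressing disk for $\partial M(\delta)$ that meets $K_\delta$ minimally. We may assume that both surfaces meet the filling tori in meridian disks. Put $T=\hat T\cap M$ and $Q=\hat Q\cap M$, so that $\chi(T)\ge -t$.

Since $M$ is simple, $\hat Q$ meets $K_\delta$, and $t\geq1$, with $t\ge3$ if $\hat T$ is a sphere. By minimality and the usual innermost disk arguments, we can make $Q$ and $T$ transverse so that:

- (i) every component of $\partial T$ crosses every component of $\partial Q\cap\partial_0M$ exactly $\Delta$ times;
- (ii) in neither surface is an arc of $Q\cap T$ boundary-parallel, or a circle of $Q\cap T$ the boundary of a disk.

The disks $\hat Q\cap V_\delta$ and the arcs of $Q\cap T$ are the vertices and edges of a graph in $\hat Q$. Let $G$ be an innermost component, and let $q$ be its number of vertices. Let $D\subset\hat Q$ be a small disk neighborhood of the union of $G$ and its bounded faces. By (ii), $D\cap T$ consists of the edges of $G$, and every bounded face has at least two sides. For a set $S$ of vertices, let $d(S)$ be the number of edges with exactly one end in $S$.

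Number the points of $\hat T\cap K_\gamma$, and hence the components of $\partial T$, consecutively modulo $t$. Each end of an edge is *labelled* by the component containing it. Around a vertex, the labels $1,\dots,t$ appear in order $\Delta$ times. Two edges are in the same *class* if they are parallel in $T$.

Orient $K_\delta$ and choose a positive side of $D$. Each vertex then has a sign. An edge is *positive* if its ends lie at vertices of the same sign, and *negative* otherwise. We may assume that the projection $\partial V_\delta\to K_\delta$ restricts to a covering $\partial T\to K_\delta$. An edge is positive exactly when the lifted orientation of $K_\delta$ points to the same side of it in $T$ at both ends. This gives the *parity rule* [CGLS]: an edge is positive exactly when its labels are intersection points of $\hat T$ and $K_\gamma$ of opposite signs.

Let $T_S$ be $T$ cut along all edges having an end in $S$, and let $T_G$ be $T$ cut along all edges of $G$. The boundary of a component consists of *sides*, which are copies of edges, and *corners*, which lie in $\partial T$. A *type* is a choice of direction on each of the $q$ arcs of $K_\delta-D$. It lifts to $\partial T$. A disk component of $T_S$ is *coherent* if all its corners are directed the same way around it. Cutting a coherent disk along further edges gives coherent disks.

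Write $|E|=|E\cap K_\delta|$. For a circle $c$ in a disk $E$, let $E_c$ be the subdisk that it bounds.

**Lemma 2.1.** *Let $E\subset\operatorname{int}M(\delta)$ be a disk transverse to $\hat Q$ and $K_\delta$, with $\partial E\subset\hat Q-K_\delta$. Then $|E|\ge|\hat Q_{\partial E}|$.*

*Proof.* Take a counterexample with the fewest circles in $\operatorname{int}E\cap\hat Q$. There is at least one, since otherwise substituting $E$ for $\hat Q_{\partial E}$ contradicts the choice of $\hat Q$. Among these circles, let $c$ be innermost in $\hat Q$. As $E_c$ is not a counterexample,
$$|\hat Q_c|\le|E_c|\le |E|<|\hat Q_{\partial E}|.$$
So $\hat Q_c$ does not contain $\partial E$, and its interior misses $E$. Replacing $E_c$ by a push-off of $\hat Q_c$ gives a counterexample with fewer circles. ∎

**Lemma 2.2.** *There is a type for which $T_G$ has no coherent disk. If $G$ has vertices of both signs, there is such a type that is not an orientation of $K_\delta$.*

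*Proof.* We direct the arcs in stages, keeping the following property: each disk of $T_G$ has either no directed corner, or corners directed both ways around it.

First take the arcs whose ends lie on different sides of $D$, and direct them from the positive end to the negative end. The boundary of a disk traverses such arcs alternately forwards and backwards, so the property holds.

If undirected arcs remain, choose a side of $D$ on which some of them end, and let $Z$ be the set of those that do. A disk of $T_G$ with no directed corner has all or none of its corners over $Z$. Each disk of the first kind defines a vector in $\mathbb R^Z$, up to sign, by counting its corners algebraically.

Suppose that these vectors span $\mathbb R^Z$. Tube $D$ along the arcs of $Z$, and compress along disks whose vectors form a basis. The compressing curves are homologically independent, and their number equals the genus. The result is therefore a disk with boundary $\partial D$ that meets $K_\delta$ fewer than $q$ times. After a small perturbation, this contradicts Lemma 2.1.

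Hence some nonzero $w\in\mathbb R^Z$ is orthogonal to all these vectors. Direct each arc on which $w\ne0$ along or against $K_\delta$, according to the sign of $w$. The property persists, and we repeat until all arcs are directed.

If both signs occur, then undirected arcs remain on both sides of $D$ after the first stage. Replacing the last $w$ by $-w$ then reverses some arcs but not all. At most one of the two resulting types is an orientation. ∎

**Lemma 2.3.** *Each vertex $v$ meets at most $t$ negative edges.*

*Proof.* Otherwise, cutting $T$ along these edges gives a surface of positive Euler characteristic, which has a disk component $E$. Its sides are negative, so the orientation of $K_\delta$ directs all its corners the same way. Hence every edge inside $E$ is also negative, and so joins two distinct vertices other than $v$.

Cut $K_\delta$ at $v$ and identify it with $[0,q]$, with the vertices at the integers. This defines a height on the corners of $E$. As we go around $\partial E$, the height rises along each corner. It falls across each side, since the side starts at height $q$ or ends at height $0$.

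An edge inside $E$ has ends at different heights, so one of the two disks it cuts off again has a fall across every side. Repeating, we reach a disk of $T_G$ with this property. Each of its corners rises by $1$, so each side falls by exactly $1$. Thus all its corners traverse the same arc in the same direction. This disk is coherent for every type, contrary to Lemma 2.2. ∎

**Lemma 2.4.** *If $G$ has vertices of both signs, there are disjoint nonempty sets $A,C$ of vertices, each of constant sign, with $d(A)+d(C)\le2t$.*

*Proof.* Given a type, let $A$ and $C$ be its sets of sources and sinks on $K_\delta$. Call the type *admissible* if $A\ne\emptyset$ and $T_{A\cup C}$ has no coherent disk. Lemma 2.2 provides an admissible type. Choose one with the fewest sources.

Call a side of $T_{A\cup C}$ *outward* if both adjacent corners point away from it, and *inward* if both point towards it. Every disk component has a side of each kind. The edges contribute as follows.

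- An edge with both ends in $A$ gives two outward sides, and one with both ends in $C$ gives two inward sides.
- An edge with just one end in $A\cup C$ gives one outward side if that end is in $A$, and one inward side if it is in $C$.
- An edge from $A$ to $C$ gives neither kind.

Let $e_0,e_1,e_2$ count the edges in these three cases. Then
$$2e_0+e_1\ \ge\ 2\chi(T_{A\cup C})\ \ge\ 2(e_0+e_1+e_2-t),$$
and so $d(A)+d(C)=e_1+2e_2\le2t$.

Every disk component $E$ of $T_C$ contains an edge with both ends in $A$. Indeed, suppose that $m$ edges inside $E$ have an end in $A$. They cut $E$ into $m+1$ disks, which have at least $m+1$ outward sides. No side of $E$ is outward, so one of the $m$ edges contributes two.

Now suppose that $A$ contains vertices of both signs. Each arc of $K_\delta-C$ passes through one vertex of $A$; direct the whole arc by the positive normal to $D$ there. This new type is not an orientation, and all its sources and sinks lie in $C$. At the two ends of the edge just found it points to the same side of that edge, hence in opposite directions around $E$. So $T_C$ has no coherent disk. The new type is therefore admissible and has fewer sources, a contradiction. The argument for $C$ is symmetric. ∎

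A *block* $\Lambda$ consists of a simple cycle of $G$ and everything inside it, with all its vertices of the same sign, and with a chosen vertex $v_0$ on the cycle. The *other* vertices on the cycle are *boundary vertices*, and those inside are *interior vertices*. The faces and corners of $\Lambda$ are those of $G$ inside the cycle. We call $\Lambda$ an *$m$-block* if at most $m$ edge ends at each boundary vertex lie outside $\Lambda$.

**Theorem 2.5.** (a) *$G$ contains a $t$-block.*

(b) *If $d(S)\ge t$ for every nonempty proper set $S$ of vertices, then $G$ contains a $t/2$-block.*

*Proof.* Call a set $S$ of vertices of one sign *innermost* if the subgraph $G[S]$ that it spans is connected and has no other vertices in its bounded faces. Suppose that $S$ is innermost and that each of its vertices meets at most $t$ edges leaving $S$. Then all valencies in $G[S]$ are at least $2$. Filling in the bounded faces gives a tree-like union of disks and edges with no free ends. It is either a single disk, or it contains two disks each attached to the rest at just one vertex. Any of these disks is a $t$-block, with the attaching vertex, if there is one, as $v_0$.

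If moreover $d(S)\le t$, we get a $t/2$-block. For a single disk, let $v_0$ be a vertex on its boundary at which the most edges leave $S$. Otherwise, choose the disk at whose boundary vertices fewer edges leave $S$.

For (a), delete the negative edges of $G$, let $S$ be the vertex set of an innermost component, and apply Lemma 2.3.

For (b), if all vertices have the same sign, let $S$ consist of all of them. If not, the sets of Lemma 2.4 satisfy $d(A)=d(C)=t$. A set with $d=t$ spans a connected subgraph, because each component contributes at least $t$ to $d$. This applies to $A$, to $C$, and to their complements. So the complement of $A$ lies in one face of $G[A]$, and likewise for $C$. These faces are not both bounded, since $G[A]$ and $G[C]$ cannot enclose each other. Thus $A$ or $C$ is innermost. ∎

**Lemma 2.6.** *Two positive edges with the same label at the same vertex belong to different classes.*

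*Proof.* Otherwise the band between them in $T$ contains a subband $R$ carrying exactly $q$ edges of $G$, all positive. The ends $\rho,\rho'\subset\partial T$ of $R$ each meet every vertex once. Directed from $\rho$ to $\rho'$, these edges form disjoint cycles through all the vertices. An innermost cycle cuts off a disk $E\subset Q$ with $m\ge2$ sides on $R$. Its vertices have the same sign, so its corners all run from $\rho'$ to $\rho$ in the same direction along $\delta$.

Extend $\rho$ and $\rho'$ to disjoint circles on $\partial_0M$, each meeting the boundary of every vertex of $G$ once. The corners of $E$ then lie in a single annulus $C$ between these circles.

Let $Y$ be a regular neighborhood of $C\cup R\cup E$. It is obtained from $C\times I$ by adding a 1-handle, and then a 2-handle that runs over it $m$ times in the same direction. So $\partial Y$ is a torus and $H_1(Y,C)=\mathbb Z/m$. The frontier of $Y$ is an annulus, which is incompressible because $\partial_0M$ is. It is not boundary-parallel through $Y$, since $H_1(Y,C)\ne0$. Nor is it boundary-parallel through the other side, which contains $\partial M-\partial_0M$. This contradicts the simplicity of $M$. ∎

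Give each corner of an $n$-sided face of a block the angle $(1-2/n)\pi$. Let $\theta(v)$ be the sum of the angles at $v$.

**Lemma 2.7.** *Every block has an interior vertex with $\theta<2\pi$ or a boundary vertex with $\theta<\pi$.*

*Proof.* Euler's formula gives
$$\sum_{v\ \mathrm{interior}}(2\pi-\theta(v))+\sum_{v\ \mathrm{boundary}}(\pi-\theta(v))=\pi+\theta(v_0)>0.\qquad∎$$

## 3. Scharlemann cycles of length two

An *S-cycle* is a bigon face of $G$ with positive edges whose two corners lie over the same arc of $K_\gamma-\hat T$. Both edges then have the same labels $i,i+1$. When $V_\gamma$ is shrunk to its core, the bigon becomes a Möbius band containing that arc. The boundary of the band is a circle on $\hat T$ through the points $i,i+1$.

When $t\geq4$, an S-cycle is *extended* if the faces on both sides of it are bigons. Together these two bigons become an annulus, which extends the Möbius band to a second circle on $\hat T$, through $i-1$ and $i+2$.

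**Lemma 3.1.** *Either $G$ has an extended S-cycle, or every label is a label of an S-cycle. In the second case, if $t\ge4$, two S-cycles have disjoint label pairs.*

*Proof.* Take a $t$-block with $a$ interior vertices and $b$ boundary vertices, and fix a label $x$. Within the block, $x$ occurs at least three times at each interior vertex and at least twice at each boundary vertex. By the parity rule, no edge of the block has equal labels. So at least $3a+2b$ of its edges have the label $x$.

A triangulation of a disk with these vertices and $v_0$ has only $3a+2b-1$ edges. Hence two of the edges with label $x$ are parallel in $Q$.

Start from one of them and move through the parallel family towards the other. Reversing the numbering if necessary, the successive label pairs are
$$(x,x+j),\ (x+1,x+j-1),\ \dots,\ (x+j,x),\qquad 0<j<t.$$
No pair has equal entries, so $j$ is odd. If $j=1$, we have an S-cycle with label $x$. If $j\ge3$, the middle bigon is an extended S-cycle.

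Finally, for $t\geq 4$, pairwise intersecting pairs $\{i,i+1\}$ cover at most three labels. ∎

**Lemma 3.2.** *$N$ is irreducible.*

*Proof.* Otherwise $\hat T$ is a sphere and $t\ge3$. Suppose that the boundary of one of the above Möbius bands bounds a disk in $\hat T$ whose interior misses the band and contains $n$ points of $K_\gamma$. The disk and the band form a projective plane. The boundary of its regular neighborhood is a sphere meeting $K_\gamma$ in $2n+2$ points, and this sphere is essential since $\partial N\ne\emptyset$. So $t\le 2n+2$.

If $t=3$, any S-cycle gives such a disk with $n=0$. If $t\ge4$, Lemma 3.1 gives two disjoint circles on $\hat T$, each bounding a Möbius band and passing through two points of $K_\gamma$. They bound disjoint disks, one of which has $n\le(t-4)/2$. Both cases are contradictions. ∎

Thus $\hat T$ is a torus. Since $\partial N\neq\emptyset$, there is no projective plane or punctured lens space in $N$. In particular, the circle of an S-cycle is essential in $\hat T$, and so nontrivial in $\pi_1(N)$. The two edges of an S-cycle therefore lie in different classes.

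**Lemma 3.3.** *$\hat T$ separates $N$, and so $t$ is even.*

*Proof.* Tube $\hat T$ along the arc of an S-cycle and compress along its bigon. The result is a homologous torus meeting $K_\gamma$ in $t-2$ points. If it were nonseparating it would be essential, as $N$ is irreducible. ∎

Choose a side of $\hat T$ that meets $\partial N$ and call it *white*. Call the other side *black*, and color faces and corners accordingly. Let $W$ be the white part of $M$, and let $F$ be the component of $\partial W$ containing $T$. It consists of $T$ and $t/2$ tubes in $\partial_0M$, and has genus $t/2+1$.

A *cap* is a solid torus in $\operatorname{int}N$ or a collar of a torus component of $\partial N$. We use two classical facts (see [J]).

- A compressible torus in an irreducible orientable 3-manifold bounds a solid torus or lies in a ball. So an inessential torus in $N$ carrying a loop that is nontrivial in $N$ cuts off a cap.
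- A Seifert fiber space over a disk with at most two singular fibers, or over an annulus with at most one, contains no essential torus. In particular, no cap contains $\hat T$.

**Lemma 3.4.** *Let $Y$ be a cap and $B\subset \operatorname{int}N$ a Möbius band with $B\cap Y=\partial B$. Suppose that $\partial B$ is nontrivial in $\pi_1(N)$, and is not a longitude of $Y$ if $Y$ is a solid torus. Then the frontier of a regular neighborhood $Z$ of $Y\cup B$ is an essential torus.*

*Proof.* The manifold $Z$ is Seifert fibered over a disk with two singular fibers, or over an annulus with one. It is not a cap. If its frontier is inessential, its complement is therefore a cap, and $N$ is homeomorphic to $Z$ or to a Dehn filling of $Z$.

In the latter case the base is an annulus, because $\partial N\ne\emptyset$. Being irreducible, $N$ then fibers over a disk with at most two singular fibers. In neither case is $N$ toroidal. ∎

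**Lemma 3.5.** *Let $t\ge4$, and number the labels so that a given S-cycle has labels $2,3$. There cannot be two bigons with positive edges, each with corners $12$ and $34$, whose $23$-edges lie in the two classes of the S-cycle, one in each. In particular, no S-cycle is extended.*

*Proof.* Two such bigons form an annulus $A$ on one side $X$ of $\hat T$, containing the arcs $12$ and $34$ of $K_\gamma$. The Möbius band $B$ of the S-cycle lies on the other side. Slide it, keeping $K_\gamma$ fixed, until $\partial B$ is a component of $\partial A$. The circles $\partial A$ are then essential, and cut $\hat T$ into annuli $C_1,C_2$. Let $n_i$ be the number of points of $K_\gamma$ in $\operatorname{int}C_i$, so that $n_1+n_2=t-4$.

Push the torus $A\cup C_i$ off itself, towards the side that faces $X$ along $C_i$. It then misses $\hat T$ and meets $K_\gamma$ in $n_i<t$ points, so it is inessential. Hence $A\cup C_1$ cuts off a cap $Y\subset X$.

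If $Y$ were a solid torus with longitude $\partial B$, then $\hat T$ would be isotopic to the inessential torus $A\cup C_2$. So Lemma 3.4 applies to $Y\cup B$. The resulting essential torus meets $K_\gamma$ in $n_1+2<t$ points, a contradiction. ∎

## 4. The case $t\ge4$

**Lemma 4.1.** *We have $t=4$, and the surfaces can be chosen so that every edge of $G$ is a side of a black bigon and every S-cycle is black.*

*Proof.* By Lemmas 3.1 and 3.5, there are two S-cycles with disjoint label pairs. For any two such, let $B,B'$ be their Möbius bands. Let $C\subset\hat T$ be an annulus between $\partial B$ and $\partial B'$, with $n$ points of $K_\gamma$ in its interior.

The Klein bottle $\hat P=B\cup C\cup B'$ meets $K_\gamma$ in these points and in two arcs. After a small isotopy it meets $K_\gamma$ transversely in at most $n+2$ points. The boundary of its regular neighborhood is essential, by Lemma 3.4 with a neighborhood of $B'$ as the cap. Hence
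$$t\le2n+4.\tag{$*$}$$

One choice of $C$ has $n\le(t-4)/2$. For that choice the new torus meets $K_\gamma$ exactly $t$ times, and we start again with it as $\hat T$. Its black side is the twisted $I$-bundle over $\hat P$. We achieve (i) and (ii) by making $Q$ meet $\hat P\cap M$ minimally and then taking the $I$-bundle thin. Then $Q$ meets the black side in a union of $I$-fibers, so every edge is a side of a black bigon.

Sections 2 and 3 apply to this choice. A white S-cycle would be extended, so all S-cycles are black. By Lemma 3.1, each of the $t/2$ black arcs of $K_\gamma$ carries one. Choosing one for each arc gives disjoint circles through all the points of $\hat T\cap K_\gamma$. Two adjacent circles have $n=0$, and $(*)$ gives $t=4$. ∎

Let $12$ and $34$ be the black arcs. Choose an S-cycle on each, with circles $a$ and $b$. These circles cut $\hat T$ into two annuli with no points of $K_\gamma$ in their interiors. So every $12$-edge is in the class of an edge of $a$, and every $34$-edge is in the class of an edge of $b$.

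Collapsing the black bigons of $G$ to edges gives a connected graph of even valency $2\Delta$. Every cut of such a graph has at least two edges, so every cut of $G$ has at least four. By Theorem 2.5(b), $G$ contains a $2$-block $\Lambda$.

The edges of $\Lambda$ join labels of opposite parity. A white bigon of $\Lambda$ is not an S-cycle, so it has corners $23$ and $41$, a $12$-edge and a $34$-edge.

**Lemma 4.2.** *Around a vertex, any two corners of white bigons of $\Lambda$ have at least two white corners between them.*

*Proof.* By Lemma 3.5, the $12$-edges of all white bigons of $\Lambda$ lie in one class, and so do their $34$-edges. If the two corners were consecutive white corners, the black bigon between them would be an S-cycle with both edges in one class. If exactly one white corner separated them, they would have the same labels, contrary to Lemma 2.6. ∎

**Lemma 4.3.** *If $\Lambda$ has a white bigon $f$, then no white triangle of $\Lambda$ has a $12$-edge or a $34$-edge.*

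*Proof.* Such a triangle $g$ has both a $23$-corner and a $41$-corner. So just one of its edges is neither a $12$-edge nor a $34$-edge. Consequently one of the two annuli between $a$ and $b$ has a core $z$ that misses $f$ and $g$.

The curve $\partial f$ runs over the two tubes of $F$ algebraically $(1,1)$ times, and $\partial g$ does so $(2,1)$ or $(1,2)$ times. These curves are therefore homologically independent in the genus three surface $F$. Compressing $F$ along $f$ and $g$ gives a torus in $\operatorname{int}W$ containing a push-off of $z$.

This torus misses $K_\gamma$, so it cuts off a cap on the side away from $\hat T$. That side contains $\partial N$, so the cap is a collar. Hence an annulus in $W$ joins $z$ to a thin collar $Y$ of $\partial N$.

Add to this annulus the annulus in $\hat T-b$ from $z$ to $a$, and the black Möbius band bounded by $a$. We obtain a Möbius band with boundary on $Y$ that meets $K_\gamma$ in a single arc. Lemma 3.4 now gives an essential torus meeting $K_\gamma$ twice, contrary to $t=4$. ∎

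Now consider the white corners of $\Lambda$ in order around a vertex. A neighbor of a bigon corner is separated from it by a black S-cycle, so it has a $12$-edge or a $34$-edge. By Lemmas 4.2 and 4.3, its angle is at least $\pi/2$. Every white corner not in a bigon has angle at least $\pi/3$.

At an interior vertex, each bigon corner and its two neighbors form a triple of total angle at least $\pi$. These triples are disjoint by Lemma 4.2. So the $2\Delta\ge6$ white corners have average angle at least $\pi/3$, and $\theta\ge2\pi$.

A boundary vertex has at least $4\Delta-2\ge10$ consecutive edge ends in $\Lambda$, and hence four consecutive white corners. If one of the middle two is in a bigon, or both of the outer two are, then two of the four have angle at least $\pi/2$. Otherwise three of them have angle at least $\pi/3$. In each case $\theta\ge\pi$.

This contradicts Lemma 2.7.

## 5. The case $t=2$

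Here $G$ is connected and has even valency, so each of its cuts has at least two edges. Theorem 2.5(b) gives a $1$-block $\Lambda$. Each boundary vertex has at least five consecutive edge ends in $\Lambda$, and so at least two white corners.

Every edge of $\Lambda$ joins the two components of $\partial T$. Up to homeomorphism, a maximal family of disjoint nonparallel arcs of this kind is obtained by joining the center of a square to its four corners and identifying opposite sides. So there are at most four classes, and they occur in the *same* anticlockwise order around the two punctures of $\hat T$.

The corners of one color are disjoint arcs along a tube. They therefore match the anticlockwise order of their endpoints at one puncture with the *clockwise* order at the other. Since the vertices of $\Lambda$ have the same sign, the boundary of a face always runs over its tube in the same direction.

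**Lemma 5.1.** (a) *No face of $\Lambda$ has all its edges in one class.*

(b) *All white faces of $\Lambda$ have the same cyclic sequence of classes, read so that their corners run from label $1$ to label $2$.*

*Proof.* (a) The edges of such a face would lie in a disk in $\hat T$ containing both punctures. Take the union of this disk, the face, and the half of $V_\gamma$ of the same color. Its regular neighborhood would be a punctured lens space.

(b) The boundaries of two white faces are disjoint nonseparating curves on the genus two surface $F$. If they were not parallel, their union would be nonseparating. Compressing along both would then give a sphere in $M$ separating $\partial_0M$ from another boundary component.

So the curves cobound an annulus in $F$. Each of them crosses each component of $\partial T$ in only one direction. Hence $\partial T$ cuts this annulus into rectangles, and those in $T$ match the edges of the two faces class by class. ∎

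Let $n$ be the length of the white faces, and let $k\le 4$ be the number of classes that occur in them.

**Lemma 5.2.** *$\Lambda$ has an interior vertex.*

*Proof.* Suppose not. Collapsing all bigons turns $\Lambda$ into a single edge or a polygon divided by diagonals. So there are two vertices at each of which at most one corner is not in a bigon. One of them is a boundary vertex, and has two white corners. Thus there is a white bigon, and $n=k=2$ by Lemma 5.1.

Regard the white bigons as the edges of a graph on the vertices of $\Lambda$. All vertices except possibly $v_0$ have valency at least two, so this graph has a bounded face. This is a black face of $\Lambda$ with a white bigon along each side.

At any corner of this face we see consecutive edges $e_1,e_2,e_3,e_4$, where $e_1,e_2$ and $e_3,e_4$ bound white bigons. The class of $e_1$ differs from that of $e_2$ by Lemma 5.1(a), and from that of $e_3$ by Lemma 2.6. Since $k=2$, the edges $e_2$ and $e_3$ are in the same class. Thus all edges of the black face lie in one class, contrary to Lemma 5.1(a). ∎

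Every edge at an interior vertex lies on a white face. So Lemma 2.6 gives $k\ge\Delta\ge3$.

**Lemma 5.3.** *$k\ne4$.*

*Proof.* Number the edges of a white face by $\mathbb Z/n$, in anticlockwise order at the first puncture. Let $\rho$ be the involution that reverses the order within each class. With a suitable starting point, the $i$th edge anticlockwise at the second puncture is $\rho(i)$.

The corners of the face join position $i$ at the first puncture to position $r(i)=c-i$ at the second, for some constant $c$. The boundary of the face is connected, so $\rho r$ is an $n$-cycle. Now $\rho$ conjugates this cycle to its inverse. It therefore acts as a reflection of an $n$-gon, and has at most two fixed points. In other words, at most two classes occur an odd number of times in the face.

If $k=4$, it follows that $n\ge1+1+2+2=6$. Every white angle is then at least $2\pi/3$. Interior vertices have at least three white corners and boundary vertices at least two, so this contradicts Lemma 2.7. ∎

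Hence $k=\Delta=3$. At an interior vertex, each of the three classes occurs once with label $1$ and once with label $2$. The three corners of either color thus define a permutation of the classes. This permutation reverses their cyclic order, so it is a transposition.

For the black corners, this means that one of them lies between two edges of the same class. By Lemma 5.1(a) it is not in a bigon, so its angle is at least $\pi/3$.

For the white corners, it means that the cyclic sequence of Lemma 5.1(b) contains consecutive pairs $\lambda\lambda$, $\mu\nu$ and $\nu\mu$, where $\lambda,\mu,\nu$ are the three classes. The sequence must also pass from $\lambda$ to another class and back. So $n\ge5$, and every white angle is at least $3\pi/5$.

Therefore $\theta\ge9\pi/5+\pi/3>2\pi$ at every interior vertex, and $\theta\ge6\pi/5>\pi$ at every boundary vertex. This contradicts Lemma 2.7, and Theorem 1.1 follows. ∎
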